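\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\fl}{\text{\rm\pounds}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\PGL}{\mathrm{PGL}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Powers of the Fermat quotient]{Powers of the Fermat quotient and finite multiple polylogarithms of minimal depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
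\subjclass[2020]{11A07, 11B68, 11G55, 11M32.}
\keywords{Fermat quotient, finite logarithm, finite multiple polylogarithms, Mirimanoff's congruences, Bernoulli numbers.}

\begin{document}

\begin{abstract}
Mirimanoff expressed the square and the cube of the truncated logarithm modulo a prime $p$
as linear combinations of finite polylogarithms.
His identities underlie the congruences of Granville and Dilcher--Skula
for the square and the cube of the Fermat quotient.
We solve the problem of extending them to an arbitrary exponent $k$.
First we give a closed formula for the $k$-th power in terms of finite multiple polylogarithms
and Bernoulli numbers, together with its lift to any power of $p$.
Then we determine the depth which such a formula requires.
With three fractional linear arguments, depth $\lceil k/3\rceil$ is enough,
and no choice of fractional linear arguments achieves a smaller depth for large $p$.
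In particular, the cube is the last power which admits a formula of Mirimanoff's type.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
Let $p\geq5$ be a prime. By an \emph{index} we mean a non-empty tuple $\bl=(l_1,\ldots,l_r)$
of positive integers. It has \emph{weight} $\wt(\bl)\coloneqq l_1+\cdots+l_r$
and \emph{depth} $\dep(\bl)\coloneqq r$.
The associated \emph{finite multiple polylogarithm} (FMP) is the polynomial
\[
\fl_{\bl}(x)\coloneqq\sum_{0<n_1<\cdots<n_r<p}\frac{x^{n_r}}{n_1^{l_1}\cdots n_r^{l_r}}\in\bZ_{(p)}[x].
\]
Throughout the paper we write $X\coloneqq x^p$. We are concerned with the powers of
\[
Q(x)\coloneqq\frac{1-x^p-(1-x)^p}{p}\in\bZ[x].
\]
This polynomial is congruent modulo $p$ to the \emph{truncated logarithm} $\fl_1(x)$.
It satisfies $Q(2)=Q(-1)=-2q_p$, where $q_p\coloneqq(2^{p-1}-1)/p$ is the \emph{Fermat quotient}.

Our formulas are built from the following two ingredients, in which $B_n$ is the $n$-th Bernoulli number.

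\begin{definition}\label{def:Sg}
For $1\leq r\leq j$, we put
\[
S_{j,r}(x)\coloneqq\sum_{\wt(\bl)=j,\ \dep(\bl)=r}\fl_{\bl}(x).
\]
We define $g_0(X),\ldots,g_{p-2}(X)\in\bF_p[X]$ by
\[
\sum_{k=0}^{p-2}g_k(X)s^k\equiv
\exp\Biggl(\sum_{\substack{3\leq m\leq p-2\\ m\text{ odd}}}
\frac{B_{p-m}}{m^2}\bigl(X^m+(1-X)^m-1\bigr)s^m\Biggr)\pmod{s^{p-1}}.
\]
\end{definition}

For instance, $g_0=1$, $g_1=g_2=g_4=0$ and $g_3=-\frac13B_{p-3}X(1-X)$.
Our first result evaluates every power of the truncated logarithm.

\begin{theorem}[Closed formula]\label{main1}
For any $k\geq1$ and any prime $p\geq k+3$, we have
\[
\frac{\fl_1(x)^k}{k!}\equiv g_k(X)+\sum_{j=1}^kg_{k-j}(X)
\sum_{r=1}^j(-X)^{j-r}(1-X)^{r-1}S_{j,r}(x)\pmod p.
\]
\end{theorem}

This is the first term of a $p$-adic expansion.
Let $\zeta_p(m)\coloneqq L_p(m,\omega^{1-m})$ be the Kubota--Leopoldt $p$-adic zeta value,
$\omega$ being the Teichm\"uller character.

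\begin{definition}\label{def:Phi}
Let $\alpha$ and $\beta$ be indeterminates. We set
\begin{align*}
N_j(\alpha,\beta;x)&\coloneqq\sum_{r=1}^j(-\alpha)^{j-r}\beta^{r-1}S_{j,r}(x)\qquad(j\geq1),\\
F(\alpha,\beta)&\coloneqq1+(\alpha+\beta)\sum_{j\geq1}N_j(\alpha,\beta;x),\\
G(\alpha,\beta)&\coloneqq\exp\Biggl(\sum_{m\geq3,\ m\text{ odd}}
\frac{\zeta_p(m)}{m}\bigl(\alpha^m+\beta^m-(\alpha+\beta)^m\bigr)\Biggr).
\end{align*}
The homogeneous parts of degree $w$ in $(\alpha,\beta)$ of the power series $F$, $G$ and $FG$
are denoted by $F_w$, $G_w$ and $\Phi_w$, respectively.
\end{definition}

\begin{theorem}[$p$-adic expansion]\label{main2}
For any $k,n\geq1$ and any prime $p\geq k+n+2$, we have
\[
Q(x)^k\equiv\sum_{w=k}^{k+n-1}p^{w-k}\sum_{0\leq m\leq j\leq k}
(-1)^{j+m}\binom kj\binom jmX^m(1-X)^{k-j}\,\Phi_w(m,-j)
\]
modulo $p^n\bZ_p[x]$.
\end{theorem}

Theorem~\ref{main1} involves FMPs of all depths up to $k$.
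If other arguments than $x$ are allowed, the depth can be lowered.
Our last main result says exactly how far.

\begin{theorem}[Minimal depth]\label{main3}
Let $k$ be a positive integer.
\begin{enumerate}
\item For any prime $p\geq k+3$, the reduction of $\fl_1(x)^k$ modulo $p$ is an explicit
$\bF_p[X]$-linear combination of $1$ and the functions
\[
S_{j,r}(x),\quad S_{j,r}(1-x),\quad S_{j,r}(1-1/x)\qquad(j\leq k,\ r\leq\lceil j/3\rceil).
\]
\item Fix finitely many indices $\bl$ of depth less than $k/3$, of arbitrary weights,
and finitely many elements $\varphi\in\PGL_2(\bQ)$.
For all sufficiently large $p$, the reduction of $\fl_1(x)^k$ modulo $p$ is not an
$\bF_p(X)$-linear combination of $1$ and the functions $\fl_{\bl}(\varphi(x))$.
\end{enumerate}
\end{theorem}

Thus the minimal depth is $\lceil k/3\rceil$.
The coefficients in (1) are obtained by inserting Proposition~\ref{prop:reduction} into Theorem~\ref{main1}.

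\begin{remark}
Part (2) is a statement about identities in the variable $x$ with fractional linear arguments.
We make no claim about arguments of higher degree,
nor about further reductions which may occur at a special value such as $x=2$.
\end{remark}

\subsection{Background}
A classical congruence of Glaisher reads $2q_p\equiv-\fl_1(2)\pmod p$.
Skula conjectured a counterpart for the square, which was proved by Granville \cite{Gr},
and Dilcher and Skula \cite{DS} found one for the cube:
\begin{equation}\label{eq:known}
q_p^2\equiv-\fl_2(2),\qquad q_p^3\equiv-3\fl_3(2)-\frac78B_{p-3}\pmod p.
\end{equation}
Both come from polynomial identities. As explained by Mattarei and Tauraso \cite{MT},
these go back to Mirimanoff's work \cite{Mi} on Fermat's last theorem.

\begin{theorem}[{\cite{Mi,Gr,DS}}]\label{thm:Mirimanoff}
Modulo $p$, we have
\begin{align*}
\frac{\fl_1(x)^2}{2}&\equiv-X\fl_2(x)-(1-X)\fl_2(1-x),\\
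\frac{\fl_1(x)^3}{6}&\equiv X\fl_3(x)+(1-X)\fl_3(1-x)+X^2(1-X)\fl_3(1-1/x)\\
&\qquad-\frac13B_{p-3}X(1-X).
\end{align*}
\end{theorem}

These results raise the problem of the higher powers.
The fourth power of the Fermat quotient was studied by Agoh and Skula \cite{AS}.
For a general exponent, the part of low degree is described by
\[
\fl_1(x)^k\equiv(-1)^{k-1}k!\,\fl_k(1-x)\pmod{(p,x^p)}\qquad(0<k<p-1);
\]
see \cite{MT,AM}. This is the reduction of our formula modulo $X$.
In another direction, Ono and Yamamoto \cite{OY} introduced a variant of FMPs
whose products obey the shuffle rule up to correction terms,
and Sakugawa and Seki \cite{SS} compared that variant with truncated multiple polylogarithms.
In principle their results allow one to expand powers of $\fl_1(x)$ recursively,
using sums of depth up to $k$.
To our knowledge, neither a closed formula for all $k$ nor the depth which is really needed has been determined before.
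Theorem~\ref{main3} shows that Theorem~\ref{thm:Mirimanoff} has no continuation in depth one,
and that each additional unit of depth gives access to exactly three more powers.

The bound $\lceil k/3\rceil$ has a complex counterpart.
Charlton, Gangl and Radchenko \cite{CGR} used the anharmonic group to reduce Nielsen polylogarithms,
modulo products, to those whose depth is about one third of the weight.
Our proof of Theorem~\ref{main3} (1) relies on the same three-fold symmetry,
although no products are discarded here.

\subsection{Contents of this paper}
In \S\ref{subsec:pre}, we interpret $F$ as a truncated hypergeometric series
and $G$ as a ratio of binomial coefficients.
Theorems~\ref{main2} and \ref{main1} are deduced in \S\ref{subsec:expansion}.

The depth is the subject of \S\ref{sec:depth}.
We prove two functional equations for $N_j$ in \S\ref{subsec:fe},
and combine them by interpolation in \S\ref{subsec:reduction}.
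The lower bound is established in \S\ref{subsec:lower}.

In \S\ref{sec:Fermat}, we return to the Fermat quotient and write down the resulting congruences.

\section{Expansions of the powers}\label{sec:expansion}
\subsection{Preliminaries}\label{subsec:pre}
We use the notation $(z)_n\coloneqq z(z+1)\cdots(z+n-1)$.

\begin{lemma}\label{lem:F}
In $\bZ_{(p)}[x][[\alpha,\beta]]$, we have
\[
\sum_{j\geq1}N_j(\alpha,\beta;x)=\sum_{n=1}^{p-1}\frac{(1+\alpha+\beta)_{n-1}}{(1+\alpha)_n}x^n,
\qquad
F(\alpha,\beta)=\sum_{n=0}^{p-1}\frac{(\alpha+\beta)_n}{(1+\alpha)_n}x^n.
\]
\end{lemma}
\begin{proof}
The right hand side of the first identity equals
\[
\sum_{n=1}^{p-1}\frac{x^n}{n+\alpha}\prod_{0<i<n}\Bigl(1+\frac{\beta}{i+\alpha}\Bigr)
=\sum_{r\geq1}\beta^{r-1}\sum_{0<n_1<\cdots<n_r<p}\frac{x^{n_r}}{(n_1+\alpha)\cdots(n_r+\alpha)}.
\]
Substituting $(n+\alpha)^{-1}=\sum_{l\geq1}(-\alpha)^{l-1}n^{-l}$ gives the left hand side.
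The second identity follows from the first.
\end{proof}

Let $\Gamma_p$ be Morita's $p$-adic gamma function.
It is the continuous function on $\bZ_p$ with $\Gamma_p(0)=1$ for which
$\Gamma_p(z+1)/\Gamma_p(z)$ equals $-z$ if $z\in\bZ_p^\times$ and $-1$ otherwise.
We need the following standard facts; see \cite[Chapter 7, \S1]{Ro} and \cite[Chapter 5]{Wa}.
For $z\in p\bZ_p$, one has $\Gamma_p(z)\in1+p\bZ_p$ and
\begin{equation}\label{eq:loggamma}
\log\Gamma_p(z)=\Gamma_p'(0)z-\sum_{m\geq3,\ m\text{ odd}}\frac{\zeta_p(m)}{m}z^m.
\end{equation}
For all odd $m\geq3$, one has $p(m-1)\zeta_p(m)\in\bZ_p$. If moreover $m\leq p-2$, then
\begin{equation}\label{eq:Kummer}
\zeta_p(m)\in\bZ_p,\qquad \zeta_p(m)\equiv\frac{B_{p-m}}{m}\pmod p.
\end{equation}
In particular, $G_w$ and $\Phi_w$ have $p$-integral coefficients for $w\leq p-2$.

\begin{lemma}\label{lem:G}
For integers $0\leq m\leq j$ and $1\leq e\leq p-2$, we have
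\[
\binom{pj}{pm}\equiv\binom jm\sum_{w<e}p^wG_w(m,-j)\pmod{p^e}.
\]
\end{lemma}
\begin{proof}
Put $a\coloneqq pm$ and $b\coloneqq-pj$.
We separate the multiples of $p$ in the numerator and the denominator of $\binom{pj}{pm}$.
Since the number $m(p-1)$ of the remaining factors is even, we obtain
\[
\binom{pj}{pm}\Big/\binom jm=\prod_{0<i<a,\ p\nmid i}\frac{b+i}{i}
=\frac{\Gamma_p(a+b)}{\Gamma_p(a)\Gamma_p(b)}.
\]
We compute the logarithm of this ratio by \eqref{eq:loggamma}. The linear terms cancel.
The terms of degree $h\geq p$ have valuation at least $h-1-v_p(h(h-1))\geq p-2$.
Hence the ratio is congruent to $\exp(u)$ modulo $p^{p-2}$, where
\[
u\coloneqq\sum_{3\leq h\leq p-2,\ h\text{ odd}}\frac{\zeta_p(h)}{h}\bigl(a^h+b^h-(a+b)^h\bigr)\in p^3\bZ_p.
\]
Further, $\exp(u)\equiv\sum_{i<p}u^i/i!\pmod{p^{p-2}}$.
The last sum is a polynomial in $(a,b)$ over $\bZ_p$,
whose homogeneous part of degree $w\leq p-2$ is $G_w(a,b)$.
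Its parts of degree at least $e$ vanish modulo $p^e$, because $a,b\in p\bZ$.
\end{proof}

\subsection{The $p$-adic expansion and its leading term}\label{subsec:expansion}
We cut the binomial expansion of $(1-x)^{pj}$ into blocks of length $p$.
Each block is a value of the same truncated series $F$.

\begin{lemma}\label{lem:blocks}
For any integer $j\geq0$, we have
\[
(1-x)^{pj}=\sum_{m=0}^j(-X)^m\binom{pj}{pm}F(pm,-pj).
\]
\end{lemma}
\begin{proof}
The series $F$ converges $p$-adically on $(p\bZ_p)^2$ to the rational function in Lemma~\ref{lem:F}.
For $0\leq m\leq j$ and $0\leq n<p$, the coefficient of $x^{pm+n}$ in $(1-x)^{pj}$ is
\[
\frac{(-pj)_{pm+n}}{(pm+n)!}=(-1)^m\binom{pj}{pm}\frac{(pm-pj)_n}{(1+pm)_n}.
\]
Summing over $m$ and $n$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Define a $\bZ_p[x]$-linear operator $\Delta$ on $\bZ_p[x][\alpha,\beta]$ by
\[
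(\Delta P)(\alpha,\beta)\coloneqq(1-X)P(\alpha,\beta)-P(\alpha,\beta-1)+XP(\alpha+1,\beta-1).
\]
Since translations commute, the binomial theorem gives
\begin{equation}\label{eq:Delta}
(\Delta^kP)(0,0)=\sum_{0\leq m\leq j\leq k}(-1)^{j+m}\binom kj\binom jmX^m(1-X)^{k-j}P(m,-j).
\end{equation}
On the other hand, $pQ(x)=(1-X)-(1-x)^p$, and hence Lemma~\ref{lem:blocks} yields
\[
p^kQ(x)^k=\sum_{0\leq m\leq j\leq k}(-1)^{j+m}\binom kj\binom{pj}{pm}X^m(1-X)^{k-j}F(pm,-pj).
\]
Put $e\coloneqq k+n$, so that $e\leq p-2$.
As $F$ has $p$-integral coefficients, $F(pm,-pj)$ is congruent to $\sum_{w<e}p^wF_w(m,-j)$ modulo $p^e$.
Together with Lemma~\ref{lem:G} and \eqref{eq:Delta}, this shows
\begin{equation}\label{eq:almost}
p^kQ(x)^k\equiv\sum_{w<k+n}p^w(\Delta^k\Phi_w)(0,0)\pmod{p^{k+n}}.
\end{equation}
By Taylor's formula, for $P$ of degree $w$ in $(\alpha,\beta)$ we have
\begin{equation}\label{eq:leading}
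\Delta P=\Bigl(X\frac{\partial}{\partial\alpha}+(1-X)\frac{\partial}{\partial\beta}\Bigr)P
+(\text{terms of degree at most }w-2).
\end{equation}
In particular $\Delta$ lowers the degree, so $\Delta^k\Phi_w=0$ for $w<k$.
It remains to divide \eqref{eq:almost} by $p^k$ and to use \eqref{eq:Delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We take $n=1$ in Theorem~\ref{main2}.
Since $\Phi_k$ is homogeneous of degree $k$, it follows from \eqref{eq:leading} that
\[
\fl_1(x)^k\equiv\Delta^k\Phi_k
=\Bigl(X\frac{\partial}{\partial\alpha}+(1-X)\frac{\partial}{\partial\beta}\Bigr)^k\Phi_k
=k!\,\Phi_k(X,1-X)\pmod p.
\]
Now $\Phi_k=\sum_{j=0}^kG_{k-j}F_j$.
We have $F_0=1$ and $F_j(X,1-X)=N_j(X,1-X;x)$ for $j\geq1$,
while $G_w(X,1-X)\equiv g_w(X)\pmod p$ by \eqref{eq:Kummer}. Therefore
\begin{equation}\label{eq:closed}
\frac{\fl_1(x)^k}{k!}\equiv g_k(X)+\sum_{j=1}^kg_{k-j}(X)N_j(X,1-X;x)\pmod p,
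\end{equation}
which is the assertion.
\end{proof}

\begin{example}
For $k=n=2$ and $p\geq7$, Theorem~\ref{main2} reads
\begin{multline*}
Q(x)^2\equiv2(1-X)\fl_{1,1}(x)-2X\fl_2(x)\\
+p\Bigl(2X\fl_3(x)+4XS_{3,2}(x)-6(1-X)\fl_{1,1,1}(x)+\frac43B_{p-3}X\Bigr)\pmod{p^2}.
\end{multline*}
Comparing the coefficients of $x^p$ recovers the classical congruence
$\binom{2p}{p}\equiv2-\frac43p^3B_{p-3}\pmod{p^4}$.
\end{example}

\section{The minimal depth}\label{sec:depth}
In this section, all functions of $x$ are regarded as elements of $K\coloneqq\bF_p(x)$.
The derivation $D\coloneqq d/dx$ of $K$ is $\bF_p(X)$-linear and satisfies $D^p=0$.

\subsection{Functional equations}\label{subsec:fe}
The polynomials $N_j$ are characterized by a system of differential equations.
Although $D$ has a large kernel, no initial condition is needed.

\begin{lemma}\label{lem:ode}
Consider the following system for $M_1,\ldots,M_{p-1}\in K[\alpha,\beta]$:
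\begin{equation}\label{eq:ode}
DM_1=\frac{x-X}{x(1-x)},\qquad
DM_{j+1}=-\Bigl(\frac{\alpha}{x}+\frac{\beta}{x-1}\Bigr)M_j\quad(1\leq j\leq p-2).
\end{equation}
Then $M_j=N_j(\alpha,\beta;x)$ is a solution, and every solution agrees with this one for $j\leq p-2$.
\end{lemma}
\begin{proof}
Write $N\coloneqq\sum_{j\geq1}N_j=\sum_{n=1}^{p-1}c_nx^n$. By Lemma~\ref{lem:F}, we have
$(1+\alpha)c_1=1$ and $(n+1+\alpha)c_{n+1}=(n+\alpha+\beta)c_n$ for $1\leq n\leq p-2$. Hence
\[
x(1-x)DN+\bigl(\alpha(1-x)-\beta x\bigr)N=x-\frac{(1+\alpha+\beta)_{p-1}}{(1+\alpha)_{p-1}}X.
\]
Since $(1+z)_{p-1}=z^{p-1}-1$ in $\bF_p[z]$, the fraction equals $1$ up to terms of degree at least $p-1$
in $(\alpha,\beta)$. The parts of degree $0,\ldots,p-2$ of this identity are the equations \eqref{eq:ode}.

Let $(R_j)$ be the difference of two solutions. Suppose that $j\leq p-2$ and that $R_i=0$ for all $i<j$.
Then $DR_j=0$. We apply $D^{p-1}$ to the equation for $DR_{j+1}$.
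As $D^p=0$ and $D^{p-1}(x-c)^{-1}=-(X-c)^{-1}$ for $c\in\bF_p$, we get
\[
0=\Bigl(\frac{\alpha}{X}+\frac{\beta}{X-1}\Bigr)R_j.
\]
Thus $R_j=0$, and the uniqueness follows by induction.
\end{proof}

\begin{proposition}\label{prop:fe}
For $1\leq j\leq p-2$, we have
\[
N_j(\alpha,\beta;x)=N_j(\beta,\alpha;1-x)=-XN_j(-\alpha-\beta,\beta;1/x).
\]
\end{proposition}
\begin{proof}
The differential form $\alpha\,dx/x+\beta\,dx/(x-1)$ is invariant under each of the substitutions
\[
(\alpha,\beta,x)\mapsto(\beta,\alpha,1-x),\qquad(\alpha,\beta,x)\mapsto(-\alpha-\beta,\beta,1/x).
\]
Since $DX=0$, all three families therefore satisfy the second equation in \eqref{eq:ode}.
They also satisfy the first one. Indeed, $(x-X)/(x(1-x))$ changes its sign under $x\mapsto1-x$,
and $-X\fl_1(1/x)=\fl_1(x)$. Now apply Lemma~\ref{lem:ode}.
\end{proof}

\begin{remark}
The first equality in Proposition~\ref{prop:fe} is an instance of the duality for FMPs
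studied by Sakugawa and Seki \cite{SS}.
\end{remark}

\subsection{Reduction of the depth}\label{subsec:reduction}
For non-negative integers $m$ and $c$, we introduce the two truncations
\[
T_{m,c}(z)\coloneqq\sum_{i=0}^m\binom{m+c}{i}(-z)^i,\qquad
U_{m,c}(z)\coloneqq\sum_{i=c}^{m+c}\binom{m+c}{i}(-z)^i
\]
of the polynomial $(1-z)^{m+c}$.

\begin{proposition}\label{prop:reduction}
Let $1\leq j\leq p-2$, and write $j=a+b+c$ with non-negative integers $a,b,c$. Then
\begin{align*}
N_j(X,1-X;x)
&=X^a\sum_{r=1}^b(-1)^{j-r}(1-X)^{r-1}T_{b-r,c}(1-X)\,S_{j,r}(x)\\
&\quad+(1-X)^b\sum_{r=1}^a(-1)^{j-r}X^{r-1}T_{a-r,c}(X)\,S_{j,r}(1-x)\\
&\quad+(-1)^jX(1-X)^b\sum_{r=1}^cU_{c-r,a}(X)\,S_{j,r}(1-1/x).
\end{align*}
\end{proposition}
\begin{proof}
Let $z$ be a new variable and put
\[
R(z)\coloneqq\frac{N_j(z,1-z;x)}{z^a(1-z)^b}\in K(z).
\]
By Proposition~\ref{prop:fe}, the numerator also equals $N_j(1-z,z;1-x)$ and $-XN_j(1-z,-1;1-1/x)$.
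Accordingly, $R$ has three expressions:
\begin{align*}
R(z)&=\sum_{r=1}^j(-1)^{j-r}\frac{z^{b+c-r}}{(1-z)^{b-r+1}}S_{j,r}(x)\\
&=\sum_{r=1}^j(-1)^{j-r}\frac{(1-z)^{a+c-r}}{z^{a-r+1}}S_{j,r}(1-x)\\
&=(-1)^jX\sum_{r=1}^j\frac{(1-z)^{a+c-r}}{z^a}S_{j,r}(1-1/x).
\end{align*}
The function $R$ is the sum of its principal parts at $z=1$ and $z=0$ and its polynomial part.
We read these off from the first, second and third expression, respectively.
Only the terms with $r\leq b$, $r\leq a$ and $r\leq c$ contribute, and we find
\begin{align*}
R(z)&=\sum_{r=1}^b(-1)^{j-r}\frac{T_{b-r,c}(1-z)}{(1-z)^{b-r+1}}S_{j,r}(x)
+\sum_{r=1}^a(-1)^{j-r}\frac{T_{a-r,c}(z)}{z^{a-r+1}}S_{j,r}(1-x)\\
&\quad+(-1)^jX\sum_{r=1}^c\frac{U_{c-r,a}(z)}{z^a}S_{j,r}(1-1/x).
\end{align*}
Multiply by $z^a(1-z)^b$ and set $z=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3} (1)]
Each $j\leq k$ is a sum of three non-negative integers not exceeding $\lceil j/3\rceil$.
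Insert the corresponding case of Proposition~\ref{prop:reduction} into \eqref{eq:closed}.
\end{proof}

\begin{example}\label{ex:45}
The choices $(a,b,c)=(1,1,0)$ and $(1,1,1)$ give the two identities of Theorem~\ref{thm:Mirimanoff}.
For $p\geq7$, the choice $(1,2,1)$ gives
\begin{align*}
\frac{\fl_1(x)^4}{24}&=X(1-X)S_{4,2}(x)+X(1-2X)\fl_4(x)-(1-X)^2\fl_4(1-x)\\
&\quad-X^2(1-X)^2\fl_4(1-1/x)+g_3(X)\fl_1(x).
\end{align*}
For $p\geq11$, the choice $(2,2,1)$ gives
\begin{align*}
\frac{\fl_1(x)^5}{120}&=-X^2(1-X)S_{5,2}(x)-X(1-X)^2S_{5,2}(1-x)\\
&\quad+X^2(2X-1)\fl_5(x)+(1-X)^2(1-2X)\fl_5(1-x)\\
&\quad-X^3(1-X)^2\fl_5(1-1/x)\\
&\quad-g_3(X)\bigl(X\fl_2(x)+(1-X)\fl_2(1-x)\bigr)+g_5(X).
\end{align*}
\end{example}

\subsection{The lower bound}\label{subsec:lower}
To prove Theorem~\ref{main3} (2), we expand a hypothetical relation at the generic point
in terms of iterated integrals, and compare the words of length $k$.

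Fix the data of that statement. Let $w\geq k$ be an upper bound for the weights of the given indices.
Let $\Sigma\subset\bP^1(\bQ)$ be a finite set containing $0,1,\infty$ and their preimages under each given $\varphi$.
We take $p$ so large that $p>w$, that the points of $\Sigma$ remain distinct modulo $p$,
and that each $\varphi$ reduces to an element of $\PGL_2(\bF_p)$.

Let $V$ be the $\bF_p$-vector space with basis $dx/(x-c)$, $c\in\Sigma\setminus\{\infty\}$.
Taking residues identifies $V$ with the space of divisors of degree zero supported on $\Sigma$.
It contains
\[
e_0\coloneqq\frac{dx}{x}=[0]-[\infty],\qquad e_1\coloneqq\frac{dx}{1-x}=[\infty]-[1]
\]
and their pull-backs by each $\varphi$.
Put $V_K\coloneqq K\otimes_{\bF_p}V$. We write elements of its tensor powers over $K$ as linear combinations of words.
For a positive integer $M\leq p$, define a $K$-linear map
\[
J\colon\bigoplus_{i=0}^wV_K^{\otimes i}\longrightarrow K[\varepsilon]/(\varepsilon^M)
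\]
by sending the empty word to $1$ and by the recursion
\[
J\Bigl(u\otimes\frac{dx}{x-c}\Bigr)\coloneqq\int_0^\varepsilon J(u)\frac{d\varepsilon}{x+\varepsilon-c}.
\]
The integral is taken termwise in $\varepsilon$, and involves division only by integers less than $M$.

\begin{lemma}\label{lem:J}
There is an integer $M$, independent of $p$, such that $J$ is injective for all sufficiently large $p$.
\end{lemma}
\begin{proof}
The same recursion attaches to each word in the basis of $V$ an element of $\bQ(x)[[\varepsilon]]$.
Specialize $x$ to a rational number $x_0\notin\Sigma$.
The resulting series are the iterated integrals of the forms $dx/(x-c)$ from $x_0$ to $x_0+\varepsilon$.
Iterated integrals of distinct words in these forms are linearly independent over $\mathbb{C}$;
see \cite{Ch} or \cite{DDMS}.
Hence those of length at most $w$ are independent modulo $\varepsilon^M$ for some $M$.
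Consequently, a maximal minor of the matrix of $J$ in characteristic zero is a non-zero element of $\bQ(x)$.
Its reduction modulo $p$ is defined and non-zero for all large $p$.
\end{proof}

Fix such $M$ and let $p\geq M$. The Taylor expansion
\[
\tau\colon K\longrightarrow K[\varepsilon]/(\varepsilon^M),\qquad f(x)\longmapsto f(x+\varepsilon)
\]
is a homomorphism of $\bF_p(X)$-algebras, because $(x+\varepsilon)^p=X$ in the target.

\begin{lemma}\label{lem:words}
Let $\bl$ and $\varphi$ be among the given data.
Then $\tau(\fl_{\bl}(\varphi(x)))$ is a $K$-linear combination of $1$ and elements $J(\eta\otimes u)$,
where $\eta\in V$ and $u$ is a word of length less than $w$ in $\varphi^*e_0$ and $\varphi^*e_1$
which contains $\varphi^*e_1$ at most $\dep(\bl)-1$ times.
\end{lemma}
\begin{proof}
Note that $x^{p-1}e_1=X(e_0+e_1)$. Termwise differentiation gives
\begin{equation}\label{eq:theta}
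d\fl_1=\theta\coloneqq-Xe_0+(1-X)e_1.
\end{equation}
If the last entry of $\bl$ is at least $2$, then $d\fl_{\bl}=\fl_{\bl'}\,e_0$,
where $\bl'$ is obtained by decreasing that entry by one.
If $\bl=(\bl',1)$ with an index $\bl'$, summing a geometric progression gives
\[
d\fl_{\bl}=\fl_{\bl'}\,e_1-\fl_{\bl'}(1)X(e_0+e_1).
\]
We iterate these formulas and pull them back by $\varphi$, using $\varphi(x)^p=\varphi(X)\in\bF_p(X)$.
With $m\coloneqq\wt(\bl)$, this produces $f_1,\ldots,f_m\in K$ such that $f_m=\fl_{\bl}(\varphi(x))$ and
\[
df_1=\theta_1,\qquad df_i=f_{i-1}\eta_i+\theta_i\quad(2\leq i\leq m).
\]
Here $\theta_i\in\bF_p(X)\otimes V$ and $\eta_i\in\{\varphi^*e_0,\varphi^*e_1\}$,
and exactly $\dep(\bl)-1$ of the $\eta_i$ are equal to $\varphi^*e_1$.
Applying $\tau$ and integrating in $\varepsilon$, we see by induction on $i$ that
\[
\tau(f_i)\in K+\sum_{h=1}^iJ(V_K\otimes\eta_{h+1}\otimes\cdots\otimes\eta_i).
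\]
Indeed, the summand $h=i$ accounts for $\theta_i$ and for the constant term of $\tau(f_{i-1})$ multiplied by $\eta_i$,
and the other summands come from the induction hypothesis. The case $i=m$ is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3} (2)]
If $k\leq3$, there is no index of depth less than $k/3$, and the claim holds because $D(\fl_1^k)\neq0$.
So let $k\geq4$, and let $d\geq1$ be the largest integer with $3d\leq k-1$.
All the given indices have depth at most $d$.

Suppose that $p$ is large enough for the above constructions and for Lemma~\ref{lem:J},
and that $\fl_1^k$ is a linear combination as in the statement. We apply $\tau$ to this relation.
By \eqref{eq:theta}, we have $\tau(\fl_1)=\fl_1+J(\theta)$.
Moreover $J(\theta)^i=i!\,J(\theta^{\otimes i})$ for $i\leq k$, so that
\[
\tau(\fl_1^k)=\sum_{i=0}^k\frac{k!}{(k-i)!}\,\fl_1^{k-i}J(\theta^{\otimes i}).
\]
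Since $J$ is injective, we may compare the components of length $k$.
By Lemma~\ref{lem:words}, we obtain $\theta^{\otimes k}\in V_K\otimes E$,
where $E\subset V_K^{\otimes(k-1)}$ is spanned by words which, for some $\varphi$,
contain $\varphi^*e_0$ at least $k-d$ times.
Contracting the first factor with a linear form which sends $\theta$ to $1$, we get
\begin{equation}\label{eq:inE}
\theta^{\otimes(k-1)}\in E.
\end{equation}

Choose any map of sets $\pi\colon\Sigma\to\{0,1,\infty\}$ which fixes $0$, $1$ and $\infty$.
The push-forward of divisors is a projection $\pi_*\colon V_K\to Ke_0\oplus Ke_1$ which fixes $\theta$.
Since $\varphi$ has degree one, we have $\varphi^*e_0=[\varphi^{-1}(0)]-[\varphi^{-1}(\infty)]$. Hence
\[
\pi_*\varphi^*e_0\in\{0,\ \pm e_0,\ \pm e_1,\ \pm(e_0+e_1)\}.
\]
We apply $\pi_*$ to each letter in \eqref{eq:inE} and pass to the commutative polynomial ring $K[e_0,e_1]$.
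The result is an identity
\[
\theta^{k-1}=e_0^{k-d}P_0+e_1^{k-d}P_1+(e_0+e_1)^{k-d}P_2
\]
with homogeneous polynomials $P_0,P_1,P_2$ of degree $d-1$.
Write $\partial_i\coloneqq\partial/\partial e_i$.
The three summands are killed by $\partial_1^d$, $\partial_0^d$ and $(\partial_0-\partial_1)^d$, respectively.
On the other hand, as $3d\leq k-1<p$, we have
\[
\bigl(\partial_0\partial_1(\partial_0-\partial_1)\bigr)^d\theta^{k-1}
=\frac{(k-1)!}{(k-1-3d)!}\bigl(X(1-X)\bigr)^d\,\theta^{k-1-3d}\neq0.
\]
This is a contradiction.
\end{proof}

\section{On the powers of the Fermat quotient}\label{sec:Fermat}
Setting $x=2$ or $x=-1$ in Theorem~\ref{main2} evaluates $q_p^k$ modulo $p^n$ for $p\geq k+n+2$.
Modulo $p$, the choice $x=-1$ leads to a single generating function.

\begin{corollary}
In $\bF_p[s]/(s^{p-2})$, we have
\[
\exp\Biggl(-2q_ps-\sum_{\substack{3\leq m\leq p-2\\ m\text{ odd}}}\frac{2^m-2}{m^2}B_{p-m}s^m\Biggr)
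=1+\sum_{\bl}2^{\dep(\bl)-1}\fl_{\bl}(-1)\,s^{\wt(\bl)},
\]
where $\bl$ runs over all indices.
\end{corollary}
\begin{proof}
Put $x=X=-1$ in Theorem~\ref{main1}, multiply by $s^k$ and sum over $0\leq k\leq p-3$,
the case $k=0$ being trivial. Then divide by $\sum_kg_k(-1)s^k$.
\end{proof}

The choice $x=2$ continues the sequence of congruences \eqref{eq:known}.

\begin{corollary}
For every $k\geq1$, there is a congruence, valid for all primes $p\geq k+3$, which expresses $q_p^k$ modulo $p$
as a linear combination of $1$ and values at $2$, $-1$ and $1/2$ of FMPs of depth at most $\lceil k/3\rceil$.
Its coefficients are polynomials in $B_{p-3},B_{p-5},\ldots$ with rational coefficients independent of $p$.
\end{corollary}
\begin{proof}
Put $x=2$, so that $X=2$ in $\bF_p$, in \eqref{eq:closed} and Proposition~\ref{prop:reduction}.
\end{proof}

\begin{example}
The substitution $n\mapsto p-n$ gives $\fl_j(x)\equiv(-1)^jX\fl_j(1/x)$.
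Thus $2\fl_j(1/2)\equiv(-1)^j\fl_j(2)$, and $\fl_j(-1)\equiv0$ for even $j$.
We also use the known value $\fl_5(-1)\equiv-\frac38B_{p-5}$ (see \cite{MT}).
Then Example~\ref{ex:45} yields the following congruences modulo $p$,
for $p\geq7$ and $p\geq11$ respectively:
\begin{align*}
q_p^4&\equiv-12\fl_4(2)-3S_{4,2}(2)+B_{p-3}\fl_1(2),\\
q_p^5&\equiv-60\fl_5(2)-15S_{5,2}(2)+\frac{15}{2}S_{5,2}(-1)+5B_{p-3}\fl_2(2)-\frac{279}{32}B_{p-5}.
\end{align*}
\end{example}

\end{document}
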